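\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathbb D}
\newcommand{\pp}{\mathbb P}
\newcommand{\mm}{\mathbb M}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\be}{\infty}
\newcommand{\ov}{\overline}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\esup}{\operatorname*{ess\,sup}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic approximation without convexity]{Hereditary properties of best analytic\\ approximation without convexity}
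\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best uniform approximation of a scalar function by bounded analytic functions inherits the regularity of that function, and so does the superoptimal approximation of a matrix function. We show that such heredity requires neither Hilbert space geometry nor convexity. We consider Helton's problem of minimizing $\esup\Gamma(\z,f(\z))$ over $f\in H^\be(\C^N)$ for a strictly plurisubharmonic $\Gamma$ whose optimal sublevel sets are star-shaped. If $\Gamma$ is merely continuous in $\z$, then every minimizer is quasicontinuous. Dini continuous data give continuous minimizers, while H\"older, Besov and real analytic regularity are inherited without loss. Star-shapedness cannot be omitted. In particular, the theorems of Sarason and Carleson--Jacobs hold for matrix functions with respect to every strongly pseudoconvex gauge, and Lempert's theorem on the smoothness of extremal discs holds in strictly star-shaped strongly pseudoconvex domains.
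\end{abstract}

\maketitle

\section{\bf Introduction}

A continuous function $\f$ on the unit circle $\T$ has a unique best uniform approximation $f$ in $H^\be$, and $|\f-f|$ is constant [Kh]. The function $f$ need not be continuous, but it retains much of the regularity of $\f$. Sarason observed that $f$ belongs to the algebra $QC=VMO\cap L^\be$ of quasicontinuous functions. Carleson and Jacobs [CJ] proved that $f$ is continuous if $\f$ is Dini continuous, and that the nonlinear map $\f\mapsto f$ preserves H\"older classes. Peller and Khrushchev [PK] used Hankel operators to obtain such {\it hereditary properties} for many other spaces.

For matrix functions and the operator norm, best approximations are not unique and may be irregular. Peller and Young [PY] showed that the superoptimal approximation restores both uniqueness and heredity. Alexeev and Peller [AP] proved that heredity extends to all factors in the canonical factorization of the error. An account of this theory can be found in [Pe].

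These results rest on the Nehari theorem, and so they are tied to the operator norm. The control problems that motivate them lead to other ways of measuring the error, and these are often not convex. The structured singular value $\mu$ of [D] is the best known example. The general problem, put forward by Helton (see [H], [HMe2]), is as follows. Given a real function $\Gamma$ on $\T\times\C^N$, put
\begin{equation}\label{1.1}
\gamma=\inf_{f\in H^\be(\C^N)}\ \esup_{\z\in\T}\Gamma(\z,f(\z)),
\end{equation}
and call $f$ {\it optimal} if it attains the infimum. The optimality tests and algorithms of this theory are designed for continuous or smooth $f$ (see [HMe1], [HMe2]). It is therefore a basic question whether optimal functions inherit the regularity of $\Gamma$.

The answer depends on the {\it fibers} $K_\z=\{w:\Gamma(\z,w)\le\gamma\}$. For smooth $\Gamma$ it is positive if $N=1$ and the fibers are smooth Jordan domains, by the work of Helton and Marshall [HMa], Forstneri\v c [F] and S\l odkowski [S1]. For $N>1$ it is positive for strongly convex fibers [S2] and for strongly linearly convex fibers [Wh]. The results for $N>1$ follow Lempert's work on extremal discs [L], and they use the fact that a tangent hyperplane does not meet the fiber again. Without convexity one has Euler--Lagrange equations [Po], results on extremal discs that stay near a boundary point [Hu], and explicit examples (see [Pa], [BG]). We know of no general theorem that gives even the continuity of optimal functions in this case. Moreover, the results above on problem \eqref{1.1} require smooth dependence on $\z$, unlike the theorems of Sarason and Carleson--Jacobs.

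In this paper we remove both restrictions. The main result can be stated as follows.

\medskip

{\it Suppose that $\Gamma$ is strictly plurisubharmonic in $w$ and the fibers are strictly star-shaped. If $\Gamma$ depends continuously on $\z$, then every optimal function belongs to $QC$. If the dependence on $\z$ is Dini continuous, then every optimal function is continuous. If it is H\"older, Besov, infinitely smooth or real analytic, then every optimal function has the same regularity.}

\medskip

The precise statements are Theorems \ref{t5.2} and \ref{t7.2}. We actually need less than star-shapedness: it is enough that some holomorphic vector field point out of each fiber. This condition covers convex fibers and planar Jordan domains at once. We do not claim that it covers linearly convex fibers. No uniqueness is asserted, and the conclusions hold for all optimal functions.

In \S 3 we state the hypotheses and derive the Euler--Lagrange equation. The main work is done in \S 4 and \S 5, where we prove quasicontinuity. We rescale an optimal function near a boundary point and compare it with functions obtained by pushing its argument into the disk. In \S 4 this comparison gives a weighted area estimate for the rescaled limit. In \S 5 we prove a Liouville theorem which shows that the limit is constant. Rescaling and inner variations are familiar tools from the calculus of variations, and the pairing of $f'$ with a dual function goes back to [L].

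In \S 6 we extend the recovery theorem for unitary-valued functions (see [PK], [Pe]) to functions with values in totally real manifolds. In \S 7 we deduce the hereditary properties and apply them to best approximation of matrix functions with respect to strongly pseudoconvex gauges. Such gauges approximate $\mu$ and every norm. However, neither $\mu$ nor the operator norm is itself of this type. For the operator norm we prove in \S 7 a separate result: superoptimal approximation and canonical factorization preserve the Besov classes $B^s_{p,q}$ for all $s>0$, including the range $s<1/p$ which is not covered by [AP].

In \S 8 we treat extremal discs and show that star-shapedness cannot be omitted. Standard facts are collected in \S 2.

\section{\bf Preliminaries}

We write $a\cdot b=\sum a_jb_j$ for $a,b\in\C^N$, and $\p\rho=(\p\rho/\p w_j)_{j=1}^N$. Points of the unit disk $\dd$ are denoted by $z$, and points of the upper half-plane $\C_+$ by $\la=x+iy$. The Riesz projections are $\pp_+$ and $\pp_-$. A vector function belongs to a function space if its entries do.

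{\bf Mean oscillation.} Let $P_zh$ be the Poisson integral of $h$ at $z$, also denoted by $h(z)$. Put
$$
d_h(z)^2=P_z|h-h(z)|^2=\min_aP_z|h-a|^2 .
$$
We use the same notation in $\C_+$. The quantity $\sup d_h$ is a conformally invariant seminorm that defines $BMO$. A function $h$ is in $VMO$ if and only if $d_h(z)\to0$ as $|z|\to1$. Trigonometric polynomials are dense in $VMO$, harmonic conjugation preserves $VMO$, and $QC$ is a $C^*$-algebra (see [G]). We have $(1-|z|)|\nabla h(z)|\le Cd_h(z)$ and
\begin{equation}\label{2.1}
\big(P_z|h-h(z)|^4\big)^{1/2}\le C\|h\|_{BMO}\,d_h(z).
\end{equation}
For $z=0$ this is the Fefferman--Stein interpolation inequality between $L^2$ and $BMO$ [FS]. The general case follows by conformal invariance.

{\bf Sectorial and positive functions.} Let $v$ be a real function with $|v|\le\theta$, where $0<\theta<\pi/2$. Then $S_0=\exp(iv-\tilde v)$ is outer, $S_0^{\pm1}\in H^1$, and $|\arg S_0|\le\theta$. In $\C_+$ the function $S_0^{\pi/2\theta}$ has positive real part, and so
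\begin{equation}\label{2.2}
|S_0(\la)|\le C\big(|\la+i|^2/y\big)^\beta,\qquad\beta=2\theta/\pi<1 .
\end{equation}
We also need the following well-known form of a lemma of Helson and Sarason [HS].

\begin{lem}\label{t2.1}
Let $R\in H^{1/2}$ and let $\kappa\ge0$ be an integer. If $\bar\z^\kappa R(\z)\ge0$ a.e. on an open arc, then $R$ extends analytically across this arc.
\end{lem}

\Pf If $R\ne0$, write $R=\Theta k^2$ with $\Theta$ inner and $k\in H^1$ outer. On the arc we have $\Theta k=\z^\kappa\bar k$ and $k=\z^\kappa\ov{\Theta k}$. By Morera's theorem for $H^1$ functions, both $k$ and $\Theta k$ extend. \bl

{\bf Boundary values as distributions.} Let $Q_k$ be analytic functions in $\C_+$ that converge pointwise to $Q$. Suppose that on each bounded set $|Q_k|\le Cy^{-2}$ uniformly in $k$. Then the boundary values of $Q_k$ converge to those of $Q$ as distributions on $\R$. If the boundary distribution of $Q$ has zero real part on an open interval, then $Q$ extends analytically across it. Both facts follow by passing to third primitives, which are equicontinuous up to $\R$, and using the reflection principle.

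{\bf Besov classes.} Let $\phi$ be a smooth even function equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $V_j$ be the Fourier multiplier on $\T$ with symbol $\phi(2^{-j}n)$. Put $\Delta_j=V_{j+1}-V_j$ and $\Delta_j^\pm=\pp_\pm\Delta_j$. These operators are uniformly bounded on $L^p$, $1\le p\le\be$. The class $B^s_{p,q}$ is defined by the condition $\{2^{js}\|\Delta_jh\|_p\}_{j\ge0}\in\ell^q$. Throughout the paper
$$
s>0,\qquad1\le p\le\be,\qquad0<q\le\be .
$$
For $p=q=\be$ these are the H\"older--Zygmund classes.

\section{\bf The Euler--Lagrange equation}

Let $\gamma$ be given by \eqref{1.1} and put $\rho=\Gamma-\gamma$. We impose two conditions.

\medskip

(H1) {\it $\Gamma$ and its derivatives of order at most two in $w,\bar w$ are continuous on $\T\times\C^N$. Each $\Gamma(\z,\cdot)$ is strictly plurisubharmonic, and $\Gamma(\z,w)\to\be$ as $|w|\to\be$ uniformly in $\z$.}

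(H2) {\it For each $\z\in\T$ there is a polynomial map $X_\z:\C^N\to\C^N$ such that $\re\,\p\rho(\z,w)\cdot X_\z(w)>0$ whenever $\rho(\z,w)=0$.}

\medskip

Condition (H2) with $X_\z(w)=w-a_\z$ says that $K_\z$ is strictly star-shaped with respect to $a_\z$. If $N=1$, $\p\rho\ne0$ on $\p K_\z$, and $\psi$ maps the interior of $K_\z$ conformally onto $\dd$, one can take for $X_\z$ a polynomial close to $\psi/\psi'$. Both conditions are assumed in \S\S 3--5.

The set $Z=\{\rho=0\}$ is compact, and so $X_\z$ also serves for all points near $\z$. Using a partition of unity and trigonometric approximation, we obtain a map
$$
X(\z,w)=\sum_{|j|\le\kappa}\z^jX^{(j)}(w),\qquad\kappa\ge1,
$$
with polynomial $X^{(j)}$, such that $\sigma=\p\rho\cdot X$ has positive real part on $Z$. Fix $\theta\in(0,\pi/2)$ such that $|\arg\sigma|\le\theta$ on $Z$, and put $\theta'=\frac12(\frac\pi2-\theta)$.

Let $\cB$ be a closed ball in $\C^N$. By compactness, there are positive constants $c$ and $C$ such that
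\begin{equation}\label{3.1}
\re\big(a\,\sigma(\z,w)\big)\ge|a|\big(c-C|\rho(\z,w)|\big),\qquad w\in\cB,\quad|\arg a|\le\theta' .
\end{equation}
If $h\in H^\be(\C^N)$ takes values in $\cB$ and $\z_0\in\T$, then
\begin{equation}\label{3.2}
c\,d_h(z)^2\le P_z\rho(\z_0,h)-\rho(\z_0,h(z))\le C\,d_h(z)^2 .
\end{equation}
The left inequality holds since $\rho(\z_0,w)-c|w|^2$ is plurisubharmonic near $\cB$. The right one is Taylor's formula at $h(z)$. From now on $\rho(h)$ denotes the function $\z\mapsto\rho(\z,h(\z))$, and similarly for $\p\rho$, $X$ and $\sigma$.

Optimal functions exist. Indeed, a minimizing sequence $\{h_n\}$ is bounded, and \eqref{3.2} gives $\rho(\z,h_n(r\z))\le\esup\rho(h_n)+o(1)$ as $r\to1$, uniformly in $n$ and $\z$. Hence every limit point of $\{h_n\}$ is optimal.

The next lemma replaces convex duality. It is important that it applies to every analytic function, optimal or not.

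\begin{lem}\label{t3.1}
For each ball $\cB$ there is a constant $C_0$ with the following property. If $e\in H^\be(\C^N)$ takes values in $\cB$, then there is a nonzero positive functional $\ell$ on $L^\be$ such that
\begin{equation}\label{3.3}
\ell\big(\rho(e)+2\re\,\p\rho(e)\cdot h+C_0|h|^2\big)\ge0,\qquad h\in H^\be(\C^N).
\end{equation}
\end{lem}

\Pf Denote the function in parentheses by $q_h$. Choose $C_0$ so large that $q_h\ge\rho(e+h)$ where $|h|\le1$, and $q_h\ge0$ where $|h|\ge1$. If $\esup q_h<0$, then $\esup\rho(e+h)<0$, which contradicts \eqref{1.1}. Thus the convex set of real functions in $L^\be$ that majorize some $q_h$ does not meet the open convex cone $\{u:\esup u<0\}$. A functional that separates these sets has the required properties. \bl

\begin{thm}\label{t3.2}
Let $f$ be optimal. Then $\rho(f)=0$ a.e. on $\T$, and there is a finite Blaschke product $B$ such that
$$
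B\,\frac{\p\rho(f)}{\sigma(f)}\in H^\be(\C^N).
$$
\end{thm}

\Pf Apply Lemma \ref{t3.1} to $e=f$. Since $\rho(f)\le0$, taking $h=0$ and then small multiples of $h$, we obtain
\begin{equation}\label{3.4}
\ell(|\rho(f)|)=0,\qquad\ell(\p\rho(f)\cdot h)=0,\quad h\in H^\be(\C^N).
\end{equation}

Let us show that $\ell$ is given by an integrable weight. Let $E_n$ be sets whose measures tend to $0$. Let $k_n\in H^2$ satisfy $\re k_n=1_{E_n}$ and $k_n(0)\in\R$, and put
$$
a_n=\big(k_n/(1+k_n)\big)^{2\theta'/\pi}.
$$
Then $|a_n|\le1$, $|\arg a_n|\le\theta'$, $|a_n|\ge1/2$ on $E_n$, and $a_n\to0$ in $H^2$. The functions $\pp_-(a_nX(f))$ are trigonometric polynomials of degree at most $\kappa$ that tend to $0$. Hence $\ell(a_n\sigma(f))\to0$ by \eqref{3.4}. Now \eqref{3.1} and \eqref{3.4} give $\ell(|a_n|)\to0$, and so $\ell(1_{E_n})\to0$.

Thus $\ell$ is integration against a nonzero weight $\omega\in L^1$. By \eqref{3.4}, $\omega\rho(f)=0$ and $G=\omega\,\p\rho(f)\in H^1$. Since $\p\rho\ne0$ on $Z$, we have $G\not\equiv0$. Therefore $\omega>0$ a.e., and $\rho(f)=0$ a.e.

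Let $S_0$ be the sectorial function with argument $\arg\sigma(f)$, and put
$$
R=z^\kappa\,G\cdot X(f)/S_0=z^\kappa\omega\,\sigma(f)/S_0\in H^{1/2}.
$$
By Lemma \ref{t2.1}, $R$ is analytic in the closed disk. Hence it is the product of a finite Blaschke product $B$ and an outer function. The function $B\,\p\rho(f)/\sigma(f)=Bz^\kappa G/(RS_0)$ is in the Smirnov class and is bounded on $\T$. So it is in $H^\be$. \bl

\section{\bf Rescaled limits of optimal functions}

In this section we obtain the basic estimate. Fix an optimal function $f$, let $\cB=\{|w|\le\|f\|_\be+1\}$, and consider points
$$
z_n=\z_n\frac{1-\e_n}{1+\e_n},\qquad\z_n\in\T,\quad\z_n\to\z_*,\quad0<\e_n<1,\quad\e_n\to0 .
$$
The function $\psi_n(\la)=\z_n(1+i\e_n\la)/(1-i\e_n\la)$ maps $\C_+$ onto $\dd$, and $\psi_n(i)=z_n$. Put $f_n=f\circ\psi_n$. Passing to a subsequence, we assume that $f_n\to f_*$ locally uniformly in $\C_+$, and hence weak$^*$ in $L^\be(\R)$. We call $f_*$ a {\it rescaled limit} of $f$.

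Put $\rho_n(x,w)=\rho(\psi_n(x),w)$ and $\rho_*(w)=\rho(\z_*,w)$, and define $X_n$, $X_*$, $\sigma_n$, $\sigma_*$ in the same way. Since $\rho_n(f_n)=0$, the functions $\rho_*(f_n)$ tend to $0$ boundedly and locally uniformly on $\R$. By \eqref{3.2},
\begin{equation}\label{4.1}
\rho_*(f_n(\la))+c\,d_{f_n}(\la)^2\le o(1),\qquad n\to\be,
\end{equation}
uniformly on bounded subsets of $\C_+$. In particular, $u=-\rho_*(f_*)\ge0$. Applying \eqref{3.2} to $f_*$, we find that
\begin{equation}\label{4.2}
cD\le u\le CD,\qquad\mbox{where}\quad D(\la)=d_{f_*}(\la)^2+P_\la|\rho_*(f_*)| .
\end{equation}
The kernel of $y^{-1}P_{x+iy}$ decreases in $y$. Hence $D(x+iy)/y$ increases as $y\downarrow0$ to a limit $\cN(x)\in[0,\be]$. For the same reason, if $0<y'\le y$, then
\begin{equation}\label{4.3}
|f_*(x+iy)-f_*(x+iy')|^2\le P_{x+iy}|f_*-f_*(x+iy')|^2\le y\,\frac{D(x+iy')}{y'} .
\end{equation}
Suppose that $\cN(x)<\be$. Then the vertical limit $f_*(x)$ exists by \eqref{4.3}. By \eqref{4.2} and Fatou's lemma,
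\begin{equation}\label{4.4}
\rho_*(f_*(x))=0,\qquad\int_\R\frac{|f_*(x+h)-f_*(x)|^2}{h^2}\,dh\le\pi\cN(x).
\end{equation}

\begin{thm}\label{t4.1}
Let $I=(-L,L)$, $L>0$. There exist an analytic function $G$ with $(\la+i)^{-2\kappa}G\in H^1(\C_+)$ and an a.e. positive weight $\omega\in L^1(I)$ such that
$$
G=\omega\,\p\rho_*(f_*)\quad\mbox{a.e. on }I,\qquad\int_I\cN\omega\,dx<\be .
$$
\end{thm}

\Pf Choose $b>0$ such that $2\kappa\arctan(2b/L)\le\theta'$, and put
$$
m_n(\la)=\left(\frac{1+\e_n^2\la^2}{(\la+ib)^2}\right)^\kappa,\qquad m(\la)=(\la+ib)^{-2\kappa}.
$$
The $m_n$ are uniformly bounded in $\C_+$ and converge to $m$ uniformly on bounded sets. Each $|m_n|$ is bounded away from $0$ on $\R$, and $|\arg m_n(x)|\le\theta'$ for $|x|\ge L/2$. Finally, $m_n/\psi_n^\kappa\in H^\be$, and so
\begin{equation}\label{4.5}
m_nX_n(e)\in H^\be\quad\mbox{whenever}\quad e\in H^\be .
\end{equation}
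Fix a smooth compactly supported function $\chi$ on $\R$ such that $0\le\chi\le1$ and $\chi=1$ on $I$. The constants below do not depend on $n$ or on the small parameter $\tau>0$. We need the following comparison functions.

\begin{lem}\label{t4.2}
For all large $n$ and all $\tau\in(0,1)$ there is a bounded analytic function $e$ in $\C_+$ such that
$$
|e(x)-f_n(x+i\tau\chi(x))|\le C\tau|m_n(x)|\quad\mbox{a.e. on }\R .
$$
\end{lem}

We postpone the proof of the lemma. For each small $\tau$ choose $n=n(\tau)$ so large that the function $e$ of Lemma \ref{t4.2} satisfies
\begin{equation}\label{4.6}
\rho_n(e)\le C\tau|m_n|\quad\mbox{a.e. on }\R
\end{equation}
and, for a.e. $x\in I$,
\begin{equation}\label{4.7}
\begin{aligned}
\rho_n(e)(x)&=-u(x+i\tau)+O(\tau),\\
m_n(x)\,\p\rho_n(e)(x)&=m(x)\,\p\rho_*(f_*(x+i\tau))+O(\tau).
\end{aligned}
\end{equation}
To obtain \eqref{4.6} we use $\rho_n(f_n)=0$ where $\chi=0$, and \eqref{4.1} where $\chi>0$. To obtain \eqref{4.7} we use the uniform convergence of $f_n$ on $I+i\tau$. No rate of continuity in $\z$ is needed, because $n$ is chosen after $\tau$.

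The function $e$ takes values in $\cB$. Apply Lemma \ref{t3.1}, transferred to $\C_+$ by $\psi_n$, and normalize the functional by $\ell(|m_n|)=1$. Taking $h=0$ in \eqref{3.3} and using \eqref{4.6}, we get
\begin{equation}\label{4.8}
\ell(|\rho_n(e)|)\le C\tau .
\end{equation}
Substituting $am_nh$ for $h$ in \eqref{3.3} and minimizing over $a\in\C$, we get
\begin{equation}\label{4.9}
|\ell(m_n\p\rho_n(e)\cdot h)|\le C\sqrt\tau\,\|h\|_{L^\be}\quad\mbox{whenever}\quad m_nh\in H^\be .
\end{equation}

We claim that $\ell$ has substantial mass on $I'=[-L/2,L/2]$. By \eqref{3.1},
$$
\re\big(m_n\sigma_n(e)\big)\ge c|m_n|-C|\rho_n(e)|-C1_{I'} .
$$
By \eqref{4.5}, we may take $h=X_n(e)$ in \eqref{4.9}. Together with \eqref{4.8} this gives $c\le C\sqrt\tau+C\ell(1_{I'})$. Thus $\ell(1_{I'})\ge c'>0$ for small $\tau$.

Define a positive measure $\mu_\tau$ on $\bar I$ and a $\C^N$-valued measure $\eta_\tau$ on $\R\cup\{\be\}$ by
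$$
\int\f\,d\mu_\tau=\ell(\f1_I),\qquad\int\f\,d\eta_\tau=\ell(\f\,m_n\p\rho_n(e))
$$
for continuous $\f$. Their norms are bounded. Let $\mu$ and $\eta$ be their weak$^*$ limits along a sequence $\tau\to0$. Then $\mu(I)\ge c'$. By \eqref{4.9}, $\eta$ annihilates all functions that are analytic in $\C_+$ and continuous up to $\R\cup\{\be\}$. By the F. and M. Riesz theorem, $d\eta=mG\,dx$ with $mG\in H^1(\C_+)$.

By \eqref{4.2}, \eqref{4.7} and \eqref{4.8}, $\int D(x+i\tau)\,d\mu_\tau\le C\tau$. Hence for $y\ge\tau$ monotonicity and \eqref{4.3} give
$$
\int\frac{D(x+iy)}y\,d\mu_\tau\le C,\qquad\int|f_*(x+iy)-f_*(x+i\tau)|^2d\mu_\tau\le Cy .
$$
Letting $\tau\to0$ and then $y\to0$ in the first inequality, we obtain $\int\cN\,d\mu\le C$. The second inequality and \eqref{4.7} show that for continuous $\f$ with compact support in $I$,
$$
\int\f\,d\eta=\int\f(x)m(x)\,\p\rho_*(f_*(x+iy))\,d\mu(x)+O(\sqrt y).
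$$
Since $\cN<\be$ $\mu$-a.e., the vertical limits of $f_*$ exist $\mu$-a.e. and lie in $\{\rho_*=0\}$, where $|\p\rho_*|\ge c$. Letting $y\to0$, we conclude that $G\,dx=\p\rho_*(f_*)\,d\mu$ on $I$. It follows that $d\mu=\omega\,dx$ on $I$ and that $G\not\equiv0$. Hence $G\ne0$ a.e., and so $\omega>0$ a.e. on $I$. \bl

{\bf Proof of Lemma \ref{t4.2}.} Put
$$
\chi_1(x+iy)=(\chi(x)+iy\chi'(x))\chi(y),\qquad\alpha(\la)=\la+i\tau\chi_1(\la).
$$
Then $\chi_1$ has compact support, $|\bar\p\chi_1|\le Cy$, and $\im\alpha(\la)\ge y$. Since $|f_n'(\la)|\le C/y$, the function
$$
A=\bar\p(f_n\circ\alpha)=i\tau\,(f_n'\circ\alpha)\,\bar\p\chi_1
$$
satisfies $|A|\le C\tau$ in $\C_+$. It is supported in a fixed bounded set, on which $|m_n|\ge c$ for large $n$. The Cauchy transform $K$ of $A/m_n$ is continuous in $\C$, satisfies $|K|\le C\tau$, and solves $\bar\p K=A/m_n$ in $\C_+$. Thus $e=f_n\circ\alpha-m_nK$ is bounded and analytic.

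If $\chi(x)>0$, the vertical limit of $f_n\circ\alpha$ at $x$ is $f_n(x+i\tau\chi(x))$. If $\chi(x)=0$, then $\chi'(x)=0$ and $\alpha(x+iy)=x+iy$, so the limit is $f_n(x)$ for a.e. such $x$. \bl

\begin{cor}\label{t4.3}
We have $\rho_*(f_*)=0$ a.e. on $\R$, and $g_*=\p\rho_*(f_*)/\sigma_*(f_*)$ belongs to $H^\be(\C_+)$.
\end{cor}

\Pf By Theorem \ref{t4.1}, $\cN<\be$ a.e., and the first assertion follows from \eqref{4.4}. Let $W$ be a weak$^*$ limit point of $|f_n|^2$. By \eqref{4.1}, $P_\la W-|f_*(\la)|^2\le u(\la)/c$. Passing to boundary values, we get $W\le|f_*|^2$. Together with weak convergence this yields $P_i|f_n-f_*|^2\to0$. Therefore the functions $B(\psi_n)\p\rho_n(f_n)/\sigma_n(f_n)$ converge boundedly in harmonic measure to $B(\z_*)g_*$. They are analytic by Theorem \ref{t3.2}. \bl

\section{\bf Quasicontinuity of optimal functions}

We now combine the two pieces of information obtained in \S 4.

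\begin{thm}\label{t5.1}
Every rescaled limit $f_*$ of an optimal function is constant.
\end{thm}

\Pf Take $I$, $G$ and $\omega$ from Theorem \ref{t4.1}, and put $Q=G\cdot f_*'$. We first show that $Q$ extends analytically across $I$ and
\begin{equation}\label{5.1}
-iQ\ge c\,\omega\cN\quad\mbox{a.e. on }I .
\end{equation}
For $a=h$ or $a=ih$, where $h>0$, consider the analytic function
$$
Q_a(\la)=h^{-1}G(\la)\cdot\big(f_*(\la+a)-f_*(\la)\big).
$$
As $h\to0$ we have $Q_h\to Q$ and $Q_{ih}\to iQ$. On bounded sets $|Q_a|\le Cy^{-2}$, and so the boundary values converge as distributions. By Taylor's formula, a.e. on $I$,
\begin{equation}\label{5.2}
2\re Q_a(x)=\frac{\omega(x)}h\Big(\rho_*(f_*(x+a))+O\big(|f_*(x+a)-f_*(x)|^2\big)\Big).
\end{equation}

Let $a=h$. The first term in \eqref{5.2} vanishes. By \eqref{4.4},
$$
\int_0^1\left(\frac1h\int_I|f_*(x+h)-f_*(x)|^2\omega(x)\,dx\right)\frac{dh}h<\be .
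$$
Hence $\re Q_h\to0$ in $L^1(I)$ along a sequence $h\to0$. It follows that $Q$ extends analytically across $I$ and is purely imaginary there.

Let $a=ih$. If $\cN(x)<\be$, then
$$
\frac{f_*(x+ih)-f_*(x)}{\sqrt h}=\frac1\pi\int_\R\frac{f_*(x+t)-f_*(x)}t\cdot\frac{t\sqrt h}{t^2+h^2}\,dt .
$$
The kernels $t\sqrt h/(t^2+h^2)$ are bounded in $L^2(\R)$ and tend weakly to $0$. By \eqref{4.4}, the left-hand side tends to $0$ and is dominated by $C\cN(x)^{1/2}$. Thus the remainder in \eqref{5.2} tends to $0$ in $L^1(I)$. So $-2iQ$ is the limit of $\omega(x)u(x+ih)/h$ as distributions on $I$. Now \eqref{5.1} follows from \eqref{4.2} and monotone convergence.

Next we remove the dependence on $I$. Let $S_0$ be the sectorial function in $\C_+$ with argument $\arg\sigma_*(f_*)$, and put
$$
Q_0=-iS_0\,g_*\cdot f_*',\qquad R=G\cdot X_*(f_*)/S_0 .
$$
The function $Q_0$ is analytic by Corollary \ref{t4.3} and does not depend on $I$. On $I$ we have $R=\omega\sigma_*(f_*)/S_0>0$ and $G=RS_0g_*$. By the uniqueness theorem the last identity holds in $\C_+$, and so
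\begin{equation}\label{5.3}
-iQ=RQ_0 .
\end{equation}
The function $k=(L+\sqrt{L^2-\la^2})^{-2\kappa}$ is analytic across $I$ and positive on $I$, and $|k|$ is comparable to $|\la+i|^{-2\kappa}$ in $\C_+$. After a conformal transfer to $\dd$, both $kG$ and $1/S_0$ are in $H^1$, and so $kR\in H^{1/2}$. By Lemma \ref{t2.1}, $R$ extends analytically across $I$.

Since $I$ is arbitrary, \eqref{5.1} and \eqref{5.3} show that $Q_0$ is meromorphic near $\R$ and nonnegative on $\R$. By \eqref{2.2},
$$
|Q_0(\la)|\le C|\la+i|^{2\beta}y^{-1-\beta},\qquad\la\in\C_+ .
$$
As $\beta<1$, the real poles of $Q_0$ are at most simple. A nonnegative function has no simple poles, and so $Q_0$ extends by reflection to an entire function. On the circle $|\la|=r\ge1$ we have $|\la^2-r^2|=2r|y|$, whence
$$
|(\la^2-r^2)^2Q_0(\la)|\le Cr^{3+\beta}.
$$
By the maximum principle this holds inside the circle as well. Letting $r\to\be$, we obtain $Q_0\equiv0$.

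By \eqref{5.1} and \eqref{5.3}, $\cN=0$ a.e. on $I$. Hence $d_{f_*}$ vanishes at some point, and $f_*$ is constant. \bl

\begin{thm}\label{t5.2}
Suppose that $\Gamma$ satisfies {\em(H1)} and {\em(H2)}. Then optimal functions exist. Every optimal function $f$ belongs to $QC$ and satisfies $\Gamma(\z,f(\z))=\gamma$ a.e. Moreover, there is $g\in H^\be(\C^N)\cap QC$ such that $g(\z)$ is a unit vector proportional to $\p\rho(\z,f(\z))$ for a.e. $\z\in\T$.
\end{thm}

\Pf Existence and the equality were proved in \S 3. Every sequence in $\dd$ that tends to $\T$ has a subsequence $\{z_n\}$ of the kind considered in \S 4. By Theorem \ref{t5.1} and Corollary \ref{t4.3}, $\rho_*(f_*(i))=0$. Now \eqref{4.1} gives $d_f(z_n)=d_{f_n}(i)\to0$. Thus $f\in VMO$.

The function $g_0=B\,\p\rho(f)/\sigma(f)$ of Theorem \ref{t3.2} is a continuous function of $(\z,f)$ and is bounded away from $0$. Hence $g_0$ and $v=\log|g_0|$ are in $QC$, and $\tilde v\in VMO$. It remains to put $g=g_0\exp(-v-i\tilde v)$. \bl

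\section{\bf A recovery theorem}

A recovery theorem deduces the regularity of a function from that of its antianalytic part. For unitary-valued functions such theorems are the main tool in [AP], \S 9. For scalar unimodular functions in $VMO$ and the spaces $B^s_{2,2}$, all $s>0$ were treated by Bourgain and Kahane [BK]. For analytic discs attached to a fixed totally real manifold, H\"older regularity is due to Chirka [C]. We need a version in which the manifold depends on a rough parameter. The proof uses Meyer's linearization [M].

\begin{thm}\label{t6.1}
Let $\Psi:\R^d\times\C^M\to\C^M$ be a $C^\be$ map with compact support. Let $t$ and $Y$ be functions in $QC$ with values in $\R^d$ and $\C^M$ such that
\begin{equation}\label{6.1}
\bar Y=\Psi(t,Y)\quad\mbox{and}\quad\frac{\p\Psi}{\p\bar Y}(t,Y)=0\quad\mbox{a.e. on }\T .
\end{equation}
Put $Y_\pm=\pp_\pm Y$. Then there is a constant $C$ such that
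\begin{equation}\label{6.2}
d_Y(z)\le C\big(d_t(z)+d_{Y_-}(z)+(1-|z|)^{1/2}\big),\qquad z\in\dd .
\end{equation}
If $t$ and $Y_-$ belong to $B^s_{p,q}$, then so does $Y$.
\end{thm}

\Pf By \eqref{6.1}, for almost all $\z,\z'\in\T$,
$$
\ov{Y(\z)}-\ov{Y(\z')}-A(\z')\big(Y(\z)-Y(\z')\big)=O\big(|Y(\z)-Y(\z')|^2+|t(\z)-t(\z')|\big),
$$
where $A$ is a bounded matrix function. Fix $\z'$ and project the left-hand side orthogonally, in $L^2$ of the harmonic measure at $z$, onto the antianalytic functions that vanish at $z$. The result is $\ov{Y_+-Y_+(z)}-A(\z')(Y_--Y_-(z))$. Averaging over $\z'$, we obtain
$$
d_Y(z)\le C\Big(d_t(z)+d_{Y_-}(z)+\big(P_z|Y-Y(z)|^4\big)^{1/2}\Big).
$$
Write $Y$ as the sum of a trigonometric polynomial and a function of $BMO$ norm at most $\e$. By \eqref{2.1}, the last term is at most $C\e\,d_Y(z)+C_\e(1-|z|)^{1/2}$. For small $\e$ this gives \eqref{6.2}.

Suppose now that $t,Y_-\in B^s_{p,q}$, and put
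$$
a_j=\|\Delta_jY_+\|_p,\qquad b_j=\|\Delta_jt\|_p+\|\Delta_jY_-\|_p .
$$
Let us first show that $a_j=O(2^{-2\delta j})$ for some $\delta\in(0,s)$. If $p=\be$, the right-hand side of \eqref{6.2} is bounded by a positive power of $1-|z|$, and so $Y$ is H\"older continuous. Let $p<\be$. For $h\in BMO$ the norms $\|\Delta_jh\|_\be$ are bounded. Hence exponential decay of $\|\Delta_jh\|_p$ is equivalent to exponential decay of $\|\Delta_jh\|_2$. This in turn is equivalent to power decay, as $r\to1$, of
$$
\frac1{2\pi}\int_\T d_h(r\z)^2|d\z|=\sum_n(1-r^{2|n|})|\hat h(n)|^2 .
$$
So the claim again follows from \eqref{6.2}.

Put $U=(t,Y)$. Summing the differences $\Psi(V_{j+1}U)-\Psi(V_jU)$, we have
\begin{equation}\label{6.3}
\bar Y=\Psi(V_0U)+\sum_{j\ge0}\big(A_j\Delta_jt+B_j\Delta_jY+C_j\ov{\Delta_jY}\big)
\end{equation}
in $L^2$. Here $A_j$, $B_j$, $C_j$ are the averages of $\p\Psi/\p t$, $\p\Psi/\p Y$, $\p\Psi/\p\bar Y$ over the segment from $V_jU$ to $V_{j+1}U$.

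Say that functions $F_j$ have {\it size} $c_j$ if $\|F_j^{(l)}\|_\be=O(c_j2^{jl})$ for each $l\ge0$. In this case Bernstein's inequality gives, for each positive integer $r$,
\begin{equation}\label{6.4}
\|\Delta_k^-(F_j\Delta_jh)\|_p\le C_r\,c_j\min\{1,2^{r(j-k)}\}\|\Delta_jh\|_p .
\end{equation}
Since $U\in VMO$, the quantities $2^{-j}(V_jU)'$ and $\Delta_jU$, as well as the distance from $V_jU$ to the essential range of $U$, tend to $0$ uniformly. By the chain rule and \eqref{6.1}, the $A_j$ and $B_j$ have size $1$, while $C_j$ and $2^{-j}B_j'$ have size $\e_j$ for some $\e_j\to0$. Hence $B_j-V_{j-1}B_j$ has size $\e_j$ as well.

Apply $\Delta_k^-$ to \eqref{6.3}. The products $(V_{j-1}B_j)\Delta_jY_+$ are analytic and contribute nothing. By \eqref{6.4},
$$
a_k\le C2^{-rk}+C\sum_j\min\{1,2^{r(j-k)}\}(b_j+\e_ja_j).
$$
Take $r\ge s+\delta$ and consider the weights $w_k=\min\{2^{sk},2^{sn+\delta(k-n)}\}$. They satisfy $w_k\min\{1,2^{r(j-k)}\}\le2^{-\delta|k-j|}w_j$. Therefore
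$$
\|\{w_ka_k\}\|_{\ell^q}\le C+C\|\{\e_kw_ka_k\}\|_{\ell^q}
$$
with $C$ independent of $n$. Both sides are finite, since $a_k=O(2^{-2\delta k})$. As $\e_k\to0$, all but a fixed finite number of terms on the right can be absorbed by the left. Letting $n\to\be$, we obtain $Y_+\in B^s_{p,q}$. \bl

\section{\bf Hereditary properties}

We apply Theorem \ref{t6.1} to the pair $(f,g)$ of Theorem \ref{t5.2}. The next lemma is a form of Webster's observation [We] that the conormal bundle of a strongly pseudoconvex hypersurface is totally real.

\begin{lem}\label{t7.1}
Let $\rho_0(t,w)$ be a real $C^\be$ function on $\R^d\times\C^N$. Let $Z_0$ be a compact subset of $\{\rho_0=0\}$ on which $\p\rho_0\ne0$ and $\rho_0$ is strictly plurisubharmonic in $w$. Let $\mathcal M$ be the set of all $(t,Y)$, $Y=(w,v)$, such that $(t,w)\in Z_0$ and $v$ is a unit vector proportional to $\p\rho_0(t,w)$. Then there is a compactly supported $C^\be$ map $\Psi$ such that $\Psi=\bar Y$ and $\p\Psi/\p\bar Y=0$ on $\mathcal M$.
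\end{lem}

\Pf Let $\mathcal F$ be the column formed by $\rho_0$, by $|v|^2-1$, by the entries of $v\wedge\p\rho_0$, and by the conjugates of these entries. Then $\mathcal F=0$ on $\mathcal M$. We claim that the matrix $J=\p\mathcal F/\p\bar Y$ is injective at each point of $\mathcal M$.

Suppose that $J(\bar\xi,\bar\eta)=0$. The first two rows give $\p\rho_0\cdot\xi=0$ and $\bar v\cdot\eta=0$. The third group of rows says that the vector $a$ with entries $a_j=\sum_k\bar\xi_k\,\p^2\rho_0/\p w_j\p\bar w_k$ is proportional to $v$, and hence to $\p\rho_0$. So the Levi form $a\cdot\xi$ vanishes, and $\xi=0$. The last group now gives $\eta\wedge\p\rho_0=0$. Thus $\eta$ is proportional to $v$, and so $\eta=0$.

It remains to multiply $\bar Y-(J^*J)^{-1}J^*\mathcal F$ by a cutoff function equal to $1$ near $\mathcal M$. \bl

\begin{thm}\label{t7.2}
Let $\Gamma(\z,w)=\Gamma_0(t(\z),w)$, where $\Gamma_0\in C^\be(\R^d\times\C^N)$ and $t:\T\to\R^d$ is continuous. Suppose that {\em(H1)} and {\em(H2)} hold, and let $f$ be an optimal function.

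{\em(i)} If $t$ is Dini continuous, then $f$ is continuous in the closed disk.

{\em(ii)} If $t\in B^s_{p,q}$, then $f\in B^s_{p,q}$. In particular, if $\Gamma\in C^\be(\T\times\C^N)$, then $f\in C^\be(\T)$.

{\em(iii)} If $\Gamma$ is $C^\be$ and is real analytic near $\{\Gamma=\gamma\}$, then $f$ extends analytically across $\T$.
\end{thm}

\Pf By Theorem \ref{t5.2} and Lemma \ref{t7.1}, Theorem \ref{t6.1} applies to $Y=(f,g)$, and $Y_-=0$. This proves (ii); for smooth $\Gamma$ we take $t(\z)=\z$.

Let $\varpi$ be the modulus of continuity of $t$ and let $h=1-|z|$. Then $d_t(z)\le C\sum_{l\ge0}2^{-l/2}\varpi(2^lh)$. By \eqref{6.2},
$$
|f'(z)|\le\frac Ch\Big(h^{1/2}+\sum_{l\ge0}2^{-l/2}\varpi(2^lh)\Big).
$$
Under the Dini condition $\int_0^1\varpi(2^lh)\,dh/h\le C(1+l)$. So the right-hand side is integrable in $h$, which proves (i).

In case (iii) consider the set of all $(\z,w,v)$ such that $\rho(\z,w)=0$ and $v$ is a unit vector proportional to $\p\rho(\z,w)$. It is a real analytic submanifold of $\C^{2N+1}$, and it is totally real by Lemma \ref{t7.1}. By (ii), the map $(z,f,g)$ is continuous in the closed disk, and it sends $\T$ into this manifold. A local holomorphic change of coordinates takes the manifold into $\R^{2N+1}$, and the reflection principle applies. \bl

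We return now to matrix functions. A continuous function $\nu$ on the space $\mm_{m,n}$ of $m\times n$ matrices is called a {\it strongly pseudoconvex gauge} if $\nu(aA)=|a|\nu(A)$ for $a\in\C$, and $\nu^2$ is positive, $C^\be$ and strictly plurisubharmonic off the origin. Such a gauge need not be convex. For instance, on $\mm_{2,2}$ one can take
$$
\nu(A)=\big(\|A\|_2^4+c\,|\det A|^2\big)^{1/4},\qquad c\ge0,
$$
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This gauge penalizes the second singular value, and it is not convex for $c>12$.

If $\nu_0$ is a norm or a complex structured singular value, then $\nu_0$ is a locally uniform limit of strongly pseudoconvex gauges. Indeed, one can average $\nu_0(TA)^2$ smoothly over linear maps $T$ near the identity and add $\e\|A\|_2^2$.

\begin{thm}\label{t7.3}
Let $\nu$ be a strongly pseudoconvex gauge and let $\Phi\in(H^\be+C)(\mm_{m,n})$. Then $\esup\nu(\Phi-F)$ attains its minimum over $F\in H^\be(\mm_{m,n})$. For every minimizer $F$ the function $\nu(\Phi-F)$ is constant a.e., and $\Phi-F\in QC$. If $\Phi$ is Dini continuous, then $F$ is continuous. If $\pp_-\Phi\in B^s_{p,q}$, then $\Phi-F\in B^s_{p,q}$.
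\end{thm}

\Pf We may assume that $\Phi$ is continuous, that $\Phi\notin H^\be$, and that the infimum equals $1$. Let $\rho_1$ be a regularized maximum of $\nu^2$ and $\frac14+\e\|\cdot\|_2^2$ with small $\e$. It is smooth and strictly plurisubharmonic everywhere. It equals $\nu^2$ where $\nu^2\ge\frac12$, and it is at most $\frac12$ elsewhere.

Put $\Gamma(\z,w)=\rho_1(\Phi(\z)-w)$. Then $\gamma=1$, and the optimal functions are exactly the minimizers $F$. Condition (H1) is clear. Condition (H2) holds with $X_\z(w)=w-\Phi(\z)$, since $\p(\nu^2)(A)\cdot A=\nu(A)^2$. Theorems \ref{t5.2} and \ref{t7.2} give all the assertions but the last. For the last one, apply Lemma \ref{t7.1} to $\rho_1-1$, with no parameter, and Theorem \ref{t6.1} to $Y=(\Phi-F,g)$. Here $Y_-=(\pp_-\Phi,0)$. \bl

For the operator norm the conclusion fails for general best approximations, as the example $\Phi=\operatorname{diag}(\bar z,0)$ shows. However, Theorem \ref{t6.1} applies to the superoptimal one, which minimizes lexicographically the essential suprema of the singular values of the error.

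We recall the following facts from [AP] (Theorems 4.3 and 9.3, and \S 7). Let $\Phi\in(H^\be+C)(\mm_{m,n})$, $\Phi\notin H^\be$, and let $F$ be its superoptimal approximation. Then $E=\Phi-F$ has a partial canonical factorization
\begin{equation}\label{7.1}
E=\begin{pmatrix}\ov\Omega&\Xi\end{pmatrix}
\begin{pmatrix}t_0U&0\\0&E_1\end{pmatrix}
\begin{pmatrix}\Upsilon^*\\\Theta^{\rm t}\end{pmatrix},\qquad t_0>0 .
\end{equation}
Here $\Omega,\Xi,\Upsilon,\Theta\in H^\be$. The function $U$ and the left and right factors are unitary-valued and belong to $QC$. The function $E_1$ is in $H^\be+C$, and its superoptimal approximation is $0$. Iteration of \eqref{7.1} gives the canonical factorization.

\begin{thm}\label{t7.4}
If, in addition, $\pp_-\Phi\in B^s_{p,q}$, then $\Phi-F$ and all factors of its canonical factorization belong to $B^s_{p,q}$.
\end{thm}

\Pf Let $\cA=\{\f\in L^\be:\pp_-\f\in B^s_{p,q}\}$. We have
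$$
\f\psi=V_0\f\,V_0\psi+\sum_{j\ge0}(\Delta_j\f\,V_{j+1}\psi+V_j\f\,\Delta_j\psi).
$$
The products $\Delta_j^+\f\,V_{j-1}\psi$ and $V_{j-1}\f\,\Delta_j^+\psi$ are analytic. Hence, for bounded $\f$ and $\psi$ and $k\ge4$,
$$
\|\Delta_k^-(\f\psi)\|_p\le C\sum_{j\ge k-4}\big(\|\Delta_j^-\f\|_p+\|\Delta_j^-\psi\|_p\big).
$$
Thus $\cA$ is an algebra that contains $H^\be$, and $\cA\cap\bar\cA=B^s_{p,q}\cap L^\be$.

By Theorem \ref{t6.1}, with $\Psi(Y)=(Y^{\rm t})^{-1}$ near the unitary group, every unitary-valued function in $QC\cap\cA$ belongs to $B^s_{p,q}$. Since $E\in\cA$ and $t_0U=\Omega^{\rm t}E\Upsilon$, we get $U\in B^s_{p,q}$. Next, $t_0\ov\Omega=E\Upsilon U^*$ and $t_0\Upsilon^*=U^*\Omega^{\rm t}E$. So the left and right factors in \eqref{7.1} belong to $\cA$, and hence to $B^s_{p,q}$. Finally, $E_1=\Xi^*E\ov\Theta\in\cA$, and the result follows by induction on the size. \bl

\section{\bf Extremal discs and the role of star-shapedness}

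Let $\Omega$ be a bounded domain in $\C^N$. Call an analytic map $\f:\dd\to\Omega$ {\it extremal} if there is a finite Blaschke product $b$ such that no map in $\f+bH^\be(\C^N)$ has relatively compact range in $\Omega$. This class contains the extremal discs for the Kobayashi--Royden metric and for the Lempert function, as well as the weak $m$-extremals of [KZ].

Let $\Omega$ be strongly pseudoconvex with $C^\be$ boundary, and let $\rho_1$ be a strictly plurisubharmonic defining function. Suppose that $\rho_1$ is defined on a pseudoconvex Runge domain containing $\bar\Omega$ and is positive there off $\bar\Omega$. Then $\bar\Omega$ is polynomially convex. By [St], Theorem 1.3.8, there is a smooth plurisubharmonic function $v\ge0$ on $\C^N$ that vanishes exactly on $\bar\Omega$, is strictly plurisubharmonic off $\bar\Omega$, and tends to $\be$. Take a cutoff function $\chi\ge0$ equal to $1$ near $\bar\Omega$ and a large constant $A$. Then
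\begin{equation}\label{8.1}
\rho_0=\chi\rho_1+Av
\end{equation}
is a defining function of $\Omega$ that is strictly plurisubharmonic on $\C^N$ and tends to $\be$.

Given an extremal map $\f$, write $\f=P+bf$, where $P$ is a polynomial and $f\in H^\be$, and put
\begin{equation}\label{8.2}
\Gamma(\z,w)=\rho_0\big(P(\z)+b(\z)w\big).
\end{equation}
This function is smooth and satisfies (H1). By the maximum principle, $\gamma=0$ and $f$ is optimal.

\begin{thm}\label{t8.1}
Let $\Omega$ be a bounded strongly pseudoconvex domain with $C^\be$ boundary that is strictly star-shaped with respect to $0$, i.e., $\re\,\p\rho_1(w)\cdot w>0$ on $\p\Omega$. Then every extremal map $\f:\dd\to\Omega$ is $C^\be$ in the closed disk and maps $\T$ into $\p\Omega$.
\end{thm}

\Pf For $r>1$ close to $1$, the domain $r\Omega$ is a small pseudoconvex neighborhood of $\bar\Omega$. It is a Runge domain because it is star-shaped [E]. So \eqref{8.1} and \eqref{8.2} are available. Condition (H2) holds with $X_\z(w)=w+\ov{b(\z)}P(\z)$. It remains to apply Theorems \ref{t5.2} and \ref{t7.2}. \bl

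Our last result uses the classical covering map of an annulus. It shows that (H2) cannot be replaced by smoothness of the fibers.

\begin{thm}\label{t8.2}
There is $\Gamma\in C^\be(\T\times\C^2)$ that satisfies {\em(H1)} and has $\p\Gamma\ne0$ on $\{\Gamma=\gamma\}$, but for which no optimal function belongs to $QC$.
\end{thm}

\Pf On the pseudoconvex Runge domain $\{|w_1w_2-1|<1\}$ put
$$
\rho_1(w)=2|w_1w_2-1|^2+|w_1|^2+|w_1|^{-2}-3,\qquad\Omega=\{\rho_1<0\}.
$$
In the coordinates $w_1$, $w_1w_2-1$ it is clear that $\rho_1$ is strictly plurisubharmonic, that $\Omega$ is relatively compact, and that $\p\rho_1\ne0$ on $\p\Omega$.

Let $\pi$ be a covering map of $\dd$ onto the annulus $\{|w_1|^2+|w_1|^{-2}<3\}$. Put $\f=(\pi,1/\pi)$ and $b=z^2$. If a map in $\f+bH^\be$ takes values in $\bar\Omega$, then its first component maps $\dd$ into the annulus. Lifting it through $\pi$ and applying the Schwarz lemma, we see that this component equals $\pi$. Hence $\f$ is extremal.

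Define $\Gamma$ by \eqref{8.2}. For every optimal $f$ the first component of $P+bf$ is $\pi$. The function $d_\pi$ is a positive constant on the infinite orbit of $0$ under the covering group. So $\pi\notin VMO$, and $f\notin QC$. \bl

\begin{thebibliography}{HMe2}

\bibitem[AP]{AP} R.B. Alexeev and V.V. Peller, {\it Badly approximable matrix functions and canonical factorizations}, Indiana Univ. Math. J. {\bf49} (2000).

\bibitem[BG]{BG} F. Bertrand and H. Gaussier, {\it Invariant holomorphic discs in some non-convex domains}, arXiv:1704.02835.

\bibitem[BK]{BK} J. Bourgain and J.-P. Kahane, {\it Sur les s\'eries de Fourier des fonctions continues unimodulaires}, Ann. Inst. Fourier {\bf60} (2010); arXiv:1003.5747.

\bibitem[CJ]{CJ} L. Carleson and S. Jacobs, {\it Best uniform approximation by analytic functions}, Ark. Mat. {\bf10} (1972).

\bibitem[C]{C} E.M. Chirka, {\it Regularity of the boundaries of analytic sets}, Mat. Sb. {\bf117} (1982).

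\bibitem[D]{D} J.C. Doyle, {\it Analysis of feedback systems with structured uncertainties}, IEE Proc. D {\bf129} (1982).

\bibitem[E]{E} A. El Kasimi, {\it Approximation polyn\^omiale dans les domaines \'etoil\'es de $\C^n$}, Complex Variables Theory Appl. {\bf9} (1988).

\bibitem[FS]{FS} C. Fefferman and E.M. Stein, {\it $H^p$ spaces of several variables}, Acta Math. {\bf129} (1972).

\bibitem[F]{F} F. Forstneri\v c, {\it Polynomial hulls of sets fibered over the circle}, Indiana Univ. Math. J. {\bf37} (1988).

\bibitem[G]{G} J.B. Garnett, {\it Bounded analytic functions}, Academic Press, 1981.

\bibitem[HS]{HS} H. Helson and D. Sarason, {\it Past and future}, Math. Scand. {\bf21} (1967).

\bibitem[H]{H} J.W. Helton, {\it Optimization over spaces of analytic functions and the corona problem}, J. Operator Theory {\bf15} (1986).

\bibitem[HMa]{HMa} J.W. Helton and D.E. Marshall, {\it Frequency domain design and analytic selections}, Indiana Univ. Math. J. {\bf39} (1990).

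\bibitem[HMe1]{HMe1} J.W. Helton and O. Merino, {\it Conditions for optimality over $H^\be$}, SIAM J. Control Optim. {\bf31} (1993).

\bibitem[HMe2]{HMe2} J.W. Helton and O. Merino, {\it Classical control using $H^\be$ methods: theory, optimization and design}, SIAM, 1998.

\bibitem[Hu]{Hu} X. Huang, {\it A preservation principle of extremal mappings near a strongly pseudoconvex point and its applications}, Illinois J. Math. {\bf38} (1994).

\bibitem[Kh]{Kh} S.Ya. Khavinson, {\it On some extremal problems of the theory of analytic functions}, Uchen. Zap. Moskov. Univ. {\bf148} (1951).

\bibitem[KZ]{KZ} \L. Kosi\'nski and W. Zwonek, {\it Extremal holomorphic maps in special classes of domains}, arXiv:1401.1657.

\bibitem[L]{L} L. Lempert, {\it La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France {\bf109} (1981).

\bibitem[M]{M} Y. Meyer, {\it Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981).

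\bibitem[Pa]{Pa} M.-Y. Pang, {\it Smoothness of the Kobayashi metric of non-convex domains}, Internat. J. Math. {\bf4} (1993).

\bibitem[Pe]{Pe} V.V. Peller, {\it Hankel operators and their applications}, Springer, 2003.

\bibitem[PK]{PK} V.V. Peller and S.V. Khrushchev, {\it Hankel operators, best approximations and stationary Gaussian processes}, Russian Math. Surveys {\bf37} (1982).

\bibitem[PY]{PY} V.V. Peller and N.J. Young, {\it Superoptimal analytic approximations of matrix functions}, J. Funct. Anal. {\bf120} (1994).

\bibitem[Po]{Po} E.A. Poletsky, {\it The Euler--Lagrange equations for extremal holomorphic mappings of the unit disk}, Michigan Math. J. {\bf30} (1983).

\bibitem[S1]{S1} Z. S\l odkowski, {\it Polynomial hulls in $\C^2$ and quasicircles}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf16} (1989).

\bibitem[S2]{S2} Z. S\l odkowski, {\it Polynomial hulls with convex fibers and complex geodesics}, J. Funct. Anal. {\bf94} (1990).

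\bibitem[St]{St} E.L. Stout, {\it Polynomial convexity}, Birkh\"auser, 2007.

\bibitem[We]{We} S.M. Webster, {\it On the reflection principle in several complex variables}, Proc. Amer. Math. Soc. {\bf71} (1978).

\bibitem[Wh]{Wh} M.A. Whittlesey, {\it Polynomial hulls and $H^\be$ control for a hypoconvex constraint}, Math. Ann. {\bf317} (2000).

\end{thebibliography}

\end{document}
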